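# Lifetime of the quasi-condensates of hard-core bosons at finite momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the one-particle density matrix of $N$ hard-core bosons released from a Fock state on a one-dimensional lattice, with an error bound that holds at all times. The two quasi-condensates at momenta $\pm\pi/2$ survive far beyond the hydrodynamic time scale $\tau\sim N$. Their occupation grows as $\sqrt\tau$ and then decays as $N^{3/4}\tau^{-1/4}$, with exact prefactors, up to $\tau\sim N^{3-\delta}$ for any $\delta>0$. From $\tau\sim N^3$ on, no orbital has an occupation that grows as a power of $N$.

---

The sudden expansion of a lattice gas can create coherence that is absent in the initial state. Rigol and Muramatsu [1] found numerically that a block of hard-core bosons (HCB), with one particle per site, develops two quasi-condensates traveling with momenta $\pm\pi/2$. The effect has since been observed with ultracold atoms [2].

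Quasi-condensation is diagnosed by the one-particle density matrix $\rho_{xy}=\langle b_x^\dagger b_y\rangle$. Its eigenvectors are the natural orbitals (NO), with occupations $\lambda_0\ge\lambda_1\ge\dots$. In the ground state, $\rho_{xy}\sim|x-y|^{-1/2}$ and $\lambda_0\sim\sqrt N$ [3,4]. For the expansion, Ref. [1] fitted a growth $\lambda_0\approx1.38\sqrt{\tau t/\hbar}$ and a maximum $0.72\sqrt N$, followed by a slow decay. The correlations were later explained by bosonization [5] and by an emergent local Hamiltonian [6]. The most complete result is due to Takács, Scopa, Calabrese, Vidmar and Dubail [7]. They used quantum generalized hydrodynamics to obtain $\rho_{xy}$ in closed form and to follow its largest eigenvalue. Their derivation is field-theoretical, and it concerns the Euler limit, in which $\tau/N$ is fixed.

Here we remove the restriction to the Euler limit and give a proof. For $\tau\gg N$ the density tends to zero, and almost all particles lie behind the two fronts. We show that the kernel of Ref. [7] continues to describe the fronts in this regime, and that the rest of the cloud does not quasi-condense. The decay exponent $-1/4$ can be guessed by extrapolating the Euler formula. Our bound proves it, and shows that the lifetime of the quasi-condensates scales as $N^3$.

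The Hamiltonian is

$$H=-t\sum_j\big(b_j^\dagger b_{j+1}+\text{h.c.}\big),\qquad b_j^2=0,\quad \{b_j,b_j^\dagger\}=1. \tag{1}$$

We label the sites of the infinite lattice by half-integers, and initially fill those with $-N<j<0$. The problem is symmetric under the reflection $j\to-N-j$. Let $R=2t\tau/\hbar$, and write $J_m=J_m(R)$ for the Bessel functions.

The Jordan-Wigner fermions $f_j$ are free, with propagator $i^{j-l}J_{j-l}$. Hence $\langle f_j^\dagger f_l\rangle=i^{l-j}K(j,l)$, where

$$K(j,l)=B(j,l)-B(j+N,l+N) \tag{2}$$

and $B$ is the discrete Bessel kernel of a single domain wall [8],

$$B(u,u')=\sum_{m\ge0}J_{u+\frac12+m}J_{u'+\frac12+m}=\frac R2\,\frac{J_{u-\frac12}J_{u'+\frac12}-J_{u+\frac12}J_{u'-\frac12}}{u-u'}. \tag{3}$$

Both $K$ and $B$ are real orthogonal projections on the lattice. For $x<y$, Wick's theorem [9] gives $\rho_{xy}=i^{y-x}g(x,y)$ with

$$g(x,y)=\tfrac12\det\big[2K(j,l)-\delta_{jl}\big]_{x\le j<y,\ x<l\le y}. \tag{4}$$

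Equivalently, if $O$ is the set of sites strictly between $x$ and $y$,

$$g(x,y)=\det(1-2K_{OO})\,\big[K_{xy}+2K_{xO}(1-2K_{OO})^{-1}K_{Oy}\big]. \tag{5}$$

We write $g_B$ for the same expression with $B$ in place of $K$. The identity $\delta_{jl}-B(j,l)=(-1)^{j-l}B(-j,-l)$ gives $g_B(x,y)=g_B(-y,-x)$.

To state the result, define

$$L=\min(N,2R),\qquad \ell=L/R,\qquad \mathcal N=L^{3/2}R^{-1/2}. \tag{6}$$

The right front is the set $F_+$ of sites with $R-L<x<R$. On it, put $x=R\cos k_x$ and

$$g_\infty(x,y)=C_0\frac{(\sin k_x\sin k_y)^{1/4}}{|x-y|^{1/2}},\qquad C_0=\frac{G(3/2)^4}{\sqrt2\,\pi}\simeq0.29418, \tag{7}$$

where $G$ is the Barnes function. This is the kernel of Ref. [7]. Let $\rho^+_{xy}=i^{y-x}g_\infty(x,y)$ for distinct $x,y\in F_+$, and zero otherwise. Let $\rho^-$ be its mirror image. Our main result is the following.

*For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $N\ge1$ and all $R\ge1$, in operator norm,*

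$$\big\|\rho-\rho^+-\rho^-\big\|\le\varepsilon\sqrt{\mathcal N}+C_\varepsilon L^{\varepsilon}. \tag{8}$$

We first obtain the correlations within a front, then bound those in the rest of the cloud, and finally read off the occupations. The letters $C,c$ denote positive constants independent of $N$ and $R$.

Two classical facts about Bessel functions [10] are needed. The first is the uniform bound

$$J_m^2\le \frac{C\exp[-c(|m|-R)_+/R^{1/3}]}{R^{1/2}\big(R^{1/3}+\big||m|-R\big|\big)^{1/2}} . \tag{9}$$

Summing it gives, for $R-j\ge R^{1/3}$ and $w\ge0$ respectively,

$$B(j,j)\le C\sqrt{(R-j)/R},\qquad \sum_{j>R+w}B(j,j)\le Ce^{-cw/R^{1/3}}. \tag{10}$$

The second is Debye's formula. Put $u=R\cos k$, $d_u=R-|u|$ and $\Phi(u)=uk-R\sin k+\pi/4$, so that $\Phi'=k$. Take a real interval on which $d_u$ is comparable to one value $d\gg R^{1/3}$. For complex $u$ within $cd$ of this interval, the Hankel functions $H^+=H^{(2)}$ and $H^-=H^{(1)}$ satisfy

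$$H^\pm_u(R)=\sqrt{\frac{2}{\pi R\sin k}}\;e^{\pm i\Phi(u)}\Big[1+O\big(R^{1/2}d^{-3/2}\big)\Big]. \tag{11}$$

The error is uniform as $k\to0$. To see this, rescale the variable in Sommerfeld's integral by $k$. The phase becomes $Rk^3$ times $(\sin k\zeta-k\zeta\cos k)/k^3$, whose saddles $\zeta=\pm1$ stay separated and nondegenerate down to $k=0$. The range $k>\pi/2$ follows from $u\to-u$.

Let $A(u)$ be the $2\times2$ matrix with rows $\frac12\sqrt{\pi R}\,e^{\mp i\Phi(u)}\big(H^\pm_{u-1/2},H^\pm_{u+1/2}\big)$. The Wronskian identity gives $\det A=-i$. Inserting $J=(H^++H^-)/2$ in (3) therefore gives exactly

$$2B(u,u')=\sum_{\alpha,\beta=\pm}e^{i\alpha\Phi(u)}\,\frac{[A(u)A(u')^{-1}]_{\alpha\beta}}{i\pi(u-u')}\,\beta\,e^{-i\beta\Phi(u')}. \tag{12}$$

By (11) and Cauchy's estimate, $H^\alpha_{u\pm1/2}/H^\alpha_u=e^{\pm i\alpha k/2}+O(1/d)$. Taking the sum and the difference of the columns of $A$, we find

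$$A(u)A(u')^{-1}=e^{[\chi(u)-\chi(u')]\sigma_x}+O\big(R^{1/2}d^{-3/2}\big),\qquad \chi=\tfrac12\ln\cot\tfrac k2 ,$$

where $\sigma_x$ is the Pauli matrix.

We now show that the power law holds at any density, provided that many particles and many holes lie between the two points. *For fixed $M$, and uniformly over $-R<x<y<R$ with $M^{-1}\le d_x/d_y\le M$ and $y-x\le Md_x$,*

$$g_B(x,y)/g_\infty(x,y)\to1\quad\text{as}\quad (y-x)\sin k_x\to\infty. \tag{13}$$

The proof adapts the weighted-space and localization methods for Toeplitz determinants [11]. Vanishing densities are handled by moving the determinant to a coarser lattice.

It suffices to prove (13) along a subsequence of any given sequence. By symmetry we assume $x+y\ge0$. On $[x,y]$, $k$ is then comparable to $k_x$ and bounded away from $\pi$. Set

$$r=y-x,\qquad n=\min(r,\lceil rk_x\rceil),\qquad h=n/r,$$

and rescale the kernel to $Q(z,z')=h^{-1}B(x+z/h,\,x+z'/h)$. Expanding (5) gives Lenard's series [3], $g_B=h\,\mathcal M[\mu_h]$, where $\mu_h=h\sum_{j=1}^{r-1}\delta_{hj}$ and

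$$\mathcal M[\mu]=\sum_{m\ge0}\frac{(-2)^m}{m!}\int\det\begin{pmatrix}Q(0,n)&Q(0,z_b)\\ Q(z_a,n)&Q(z_a,z_b)\end{pmatrix}\prod_{a=1}^m d\mu(z_a). \tag{14}$$

The kernel $Q$ has the form (12), with a matrix $A(s)$ depending on $s=z/n$ and a phase $\varphi(z)$, real on the real axis, with $\varphi'=\theta(s)=k/h$. We normalize $A(0)=1$. By Montel's theorem we may assume that $h$ converges in $[0,1]$, and that $\theta$ and $A$ converge uniformly in a complex neighborhood of $[0,1]$. The limits satisfy $0<\theta<\pi$ on $[0,1]$ and $A=e^{\chi(s)\sigma_x}$. Steps (i)–(iv) use only these properties. We write $\theta_0,\theta_1$ for the limiting values at the two ends.

(i) On the coarse lattice we have $\mathcal M[\mu_1]=\frac12\det T$, where $T_{jl}=2Q(j,l)-\delta_{jl}$ for integers $0\le j<n$ and $0<l\le n$. Put $\omega(z)=2e^{2i\varphi(z)}/(1+e^{2\pi iz})$. Then, including $j=l$ as a limit,

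$$T_{jl}=e^{-i\varphi(j)}\frac{\omega(j)-\omega(l)}{i\pi(j-l)}e^{-i\varphi(l)}+E_{jl},$$

where $E$ is the rescaled expression (12) with $A(s)A(s')^{-1}-1$ in the numerator.

Apply the residue theorem to $\omega(z)/[(z-j)(z-l)]$ on the rectangle with sides $\mathrm{Re}\,z=-\frac14,\ n+\frac14$ and $\mathrm{Im}\,z=\pm cn$. This gives $T=T_0+U+E$, with

$$\begin{aligned}(T_0)_{jl}&=e^{-i\varphi(j)-i\varphi(l)}\sum_{m=1/2}^{n-1/2}\frac{e^{2i\varphi(m)}}{\pi^2(j-m)(m-l)},\\ U_{jl}&=\frac{e^{-i\varphi(j)-i\varphi(l)}}{2\pi^2}\oint\frac{\omega(z)\,dz}{(j-z)(z-l)} .\end{aligned} \tag{15}$$

On the contour $|\omega|\le Ce^{-c|\mathrm{Im}\,z|}$, because $0<\theta<\pi$.

(ii) The matrix $T_0$ is a product of diagonal unitaries and two copies of the Cauchy matrix $Y_{pq}=1/[\pi(p-q-\frac12)]$, $0\le p,q<n$. Cauchy's inversion formula reads

$$(Y^{-1})_{qp}=\gamma_q\gamma_{n-1-p}Y_{pq},\qquad \gamma_q=\frac{\Gamma(q+\frac32)\Gamma(n-q-\frac12)}{\Gamma(q+1)\Gamma(n-q)}. \tag{16}$$

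In particular $|\det Y_{n-1}/\det Y_n|=|(Y^{-1})_{00}|=1+\frac1{4n}+O(n^{-2})$. Thus $\sqrt n\det T_0$ tends to a positive constant times $e^{i(\theta_0-\theta_1)/4}$, the phase coming from the diagonal factors.

Let $v_p=[(p+1)/(n-p)]^{1/2}$, and write $\hat X=v^{-1/2}Xv^{1/2}$ for any $n\times n$ matrix $X$. The weight $v$ satisfies the $A_2$ condition uniformly in $n$: on every interval, the product of the averages of $v$ and $1/v$ is bounded. The discrete Hilbert transform is bounded for such weights [12], so $\hat Y$ is uniformly bounded. Since $\gamma_p$ is comparable to $v_p=1/v_{n-1-p}$, Eq. (16) shows that $\hat Y^{-1}$ equals $\hat Y^{T}$ up to bounded diagonal factors. Hence $\hat T_0$ and $\hat T_0^{-1}$ are uniformly bounded.

(iii) To take the limit $n\to\infty$, consider three kinds of vectors:

- finitely supported sequences attached to $p=0$;
- waves $n^{-1/2}e^{\pm i\varphi}\psi_\pm(p/n)$ with $\psi_\pm\in C_c^\infty(0,1)$, where $\varphi$ is evaluated at the row or column position;
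- finitely supported sequences attached to $p=n-1$.

The three kinds are asymptotically orthogonal, as are the two waves. They embed a dense subspace of $\ell^2\oplus L^2((0,1);\mathbb C^2)\oplus\ell^2$ in $\mathbb C^n$, isometrically in the limit. Convergence of vectors and strong convergence of matrices refer to this embedding.

At the ends we use the following estimate and its mirror image:

$$\sum_{p\ge P}\frac{(v_p/v_0)^{\pm1}}{(p+1)^2}\le CP^{-1/2}. \tag{17}$$

It shows that a vector with convergent entries of size $O(1/(p+1))$ converges in norm after weighting. Hence $\hat Y$, $\hat T_0$ and their adjoints converge on each end space.

Let $S$ be the principal-value operator on $(0,1)$ with kernel $1/[i\pi(s-s')]$. On a smooth unmodulated profile, $Y$ is a Riemann sum for $iS$. On a profile modulated by $e^{\pm2i\varphi}$, it tends to multiplication by $\mp i$. The latter follows from $\sum_{m\in\mathbb Z+1/2}e^{-2i\theta m}/(\pi m)=-i$, since the terms at distance greater than $P$ contribute $O(1/P)$ by summation by parts. Both limits are uniform in $p$, so they also hold with the weights, which are integrable.

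Thus $\hat T_0$ and its adjoint converge strongly to block-diagonal operators. The middle block of the limit is $\hat S\sigma_z$, where $\hat S$ is $S$ conjugated by the limiting weight. By (ii), the limit and its adjoint are bounded below. The limit is therefore invertible, and $\hat T_0^{-1}$ converges to its inverse.

By (15) and (17), $\hat U$ is an absolutely convergent integral of rank-one matrices localized at the ends, plus an exponentially small term. Expanding the analytic kernel in $E$ in Chebyshev polynomials makes $\hat E$ an absolutely convergent sum of rank-one matrices built from waves. So, up to an arbitrarily small error in trace norm, $\hat U+\hat E$ is a fixed finite-rank operator built from the three kinds of vectors. It follows that $\det(TT_0^{-1})$ tends to a product of three Fredholm determinants, one for each block.

The middle determinant is

$$\det(A\hat SA^{-1}\hat S^{-1})=\det(e^{\chi}\hat Se^{-\chi}\hat S^{-1})\,\det(e^{-\chi}\hat Se^{\chi}\hat S^{-1})=1,$$

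because the last operator is similar to the inverse of the preceding one. Each end determinant depends only on the local value of $\theta$, and does so continuously. Reflection, transposition and complex conjugation exchange the two ends. Hence there is a continuous function $f$, the same for all kernels under consideration, such that

$$\sqrt n\,\mathcal M[\mu_1]\to f(\theta_0)\overline{f(\theta_1)}. \tag{18}$$

These kernels include the homogeneous one, $\sin[k(z-z')]/[\pi(z-z')]$. For it, (4) is a Toeplitz determinant whose symbol has two jumps with equal Fisher-Hartwig exponents of modulus $1/2$. For fixed $0<k<\pi$, the Fisher-Hartwig theorem [13] gives

$$g_{\rm hom}(r)\sim C_0\sqrt{\sin k/r}. \tag{19}$$

In particular, $f$ never vanishes. The inequality $\|(1+X)^{-1}\|\le e^{\|X\|_1}/|\det(1+X)|$ now shows that $\hat T^{-1}$ is uniformly bounded. It too converges strongly to a block-diagonal operator.

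(iv) We return to the fine lattice. Let $\mathcal C_h$ be the rectangle with sides $\mathrm{Re}\,z=h/2,\ n-h/2$ and $\mathrm{Im}\,z=\pm cn$. On analytic functions, the Abel-Plana formula gives

$$d\mu_h=dz\big|_{[h/2,\,n-h/2]}+\frac1{2i}\Big[\cot\frac{\pi z}h+i\,\mathrm{sgn}\,\mathrm{Im}\,z\Big]dz\Big|_{\mathcal C_h}. \tag{20}$$

The bracket is $O(e^{-2\pi|\mathrm{Im}\,z|/h})$. Let $\nu$ be the difference of the right-hand sides for meshes $h$ and $1$. It consists of two weakly convergent pieces, within horizontal distance $1/2$ of the ends, and of the horizontal sides. The Schur complement formula gives

$$\begin{gathered}\mathcal M[\mu_h]=\mathcal M[\mu_1]\,\det(1-2\tilde Q)_\nu,\\ \tilde Q(z,z')=Q(z,z')-2\sum_{l,j}Q(z,l)(T^{-1})_{lj}Q(j,z').\end{gathered} \tag{21}$$

Here the determinant is the Fredholm series with measure $\nu$. The identity is algebraic for finitely supported measures and extends to $\nu$ by approximation.

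Near the left end, $Q(j,z)$ and $Q(z,j)$ are $O\big(e^{\theta_*|\mathrm{Im}\,z|}/(j+1)\big)$ for some $\theta_*<\pi$, and similarly near the right end. Conjugate $\tilde Q$ by the weights as in (ii), using $v_0$ on the left piece of $\nu$ and $v_{n-1}$ on the right piece. By (17) and (iii), the result is bounded by $Ce^{\theta_*(|\mathrm{Im}\,z|+|\mathrm{Im}\,z'|)}$. When both arguments are at the same end, it converges locally uniformly to a kernel depending only on the local $\theta$. When they are at opposite ends it tends to zero: the direct term is $O(n^{-1/2})$, and the limit of $\hat T^{-1}$ is block diagonal.

Since $\theta_*<\pi$, the horizontal sides contribute an exponentially small amount. Hadamard's inequality then allows us to take the limit in the Fredholm series, which factorizes into two mirror-symmetric parts. Thus

$$\sqrt n\,\mathcal M[\mu_h]\to f(\theta_0,h)\overline{f(\theta_1,h)}, \tag{22}$$

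where $h$ on the right is the limiting mesh and $f$ is continuous on $(0,\pi)\times[0,1]$.

(v) Apply (22) to the homogeneous kernel with fixed rational $h>0$. Comparison with (19) gives

$$|f(\theta,h)|^2=C_0\sqrt{\sin(h\theta)/h}.$$

By continuity this holds for all $h\in[0,1]$, with the value $C_0\sqrt\theta$ at $h=0$.

For the phase, take $A=1$ and $\varphi$ quadratic. The kernel is then real, so the right side of (22) is real for all $\theta_0,\theta_1$. It is also continuous, nonzero, and positive for $\theta_0=\theta_1$, so it is always positive. Substituting $g_B=h\mathcal M[\mu_h]$ and $h\theta=k$ proves (13).

We next consider the region behind the fronts, which for $R\gg N$ contains almost all the particles. If $q_i$ are the eigenvalues of $K_{OO}$, Eq. (5) gives

$$|g(x,y)|\le3\sqrt{K_{xx}K_{yy}}\ {\prod_i}'\,|1-2q_i|, \tag{23}$$

where the prime omits the smallest factor. The same bound holds with $B$ in place of $K$.

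Let $N<2R$. Take the shell of sites $j\ge-N/2$ with $d\le R-N-j<2d$, where $d\ge R^{1/3}$, and set

$$\Delta=\min\big(\sqrt{d/R},\ N/\sqrt{Rd}\big).$$

By (9) and (10), the density in the shell is at most $C\Delta(1+\sqrt{N/d})\le C\Delta(1+\mathcal N^{1/3})$. We show that, *for every $\eta>0$ and all $x,y$ in the shell,*

$$|\rho_{xy}|\le C_\eta(1+\mathcal N^{1/3})\,\Delta\,(1+\Delta|x-y|)^{-1+\eta}. \tag{24}$$

The proof uses the moment method of Landau and Widom [14]. By (23), we may assume that $\Lambda=\Delta(y-x)$ is large. Then $d\gg R^{1/3}$, and (12) applies to both terms in (2).

The numbers $4q_i(1-q_i)$ are the eigenvalues of $V^TV$, where $V=2K_{O^cO}$. Keep only the block of $V$ with rows $x-a$ and columns $x+b$, where $1/\Delta\le a,b\le(y-x)/3$, and the corresponding block at $y$. This can only decrease $\mathrm{tr}(V^TV)^p$. By (12), the entries of either block are

$$\sum_{\alpha=1}^4\pm\frac{e^{i\Psi_\alpha(j)-i\Psi_\alpha(l)}}{i\pi(j-l)}+O(1/d),\qquad \Psi_\alpha(j)\in\{\pm\Phi(j),\pm\Phi(j+N)\}.$$

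The remainder has bounded Hilbert-Schmidt norm. Up to diagonal unitaries, each of the four terms $V_\alpha$ is the Hilbert matrix $\Gamma_{ab}=1/[\pi(a+b)]$. It satisfies $\|\Gamma\|\le1$ and $\|\Gamma\|_2^2\le C\ln\Lambda$.

Let $k=\Phi'(j)$ and $k'=\Phi'(j+N)$. For $j\ge-N/2$ we have $k'\le k\le\pi-k'$ and $N/R\le k(k-k')$, with $k'$ comparable to $\sqrt{d/R}$. So the four frequencies $\pm k,\pm k'$ differ modulo $2\pi$ by at least $c\Delta$. By reflection, the same holds on any part of a block to the left of $-N/2$.

The frequency differences are monotone on each side of $-N/2$. Summation by parts therefore bounds the partial sums of $e^{i(\Psi_\alpha-\Psi_\beta)}$ by $C/\Delta$ for $\alpha\ne\beta$. A second summation by parts shows that the entries of $V_\alpha^\dagger V_\beta$ and $V_\alpha V_\beta^\dagger$ are $O(1/(\Delta ab))$. These products have bounded traces and bounded Hilbert-Schmidt norms. Expanding the $p$th power for the two blocks gives

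$$\mathrm{tr}(V^TV)^p\ge8\,\mathrm{tr}\,\Gamma^{2p}-C_p\sqrt{\ln\Lambda}.$$

The trace $\mathrm{tr}\,\Gamma^{2p}$ is bounded below by the corresponding integral. In logarithmic variables the kernel becomes $1/[2\pi\cosh\frac12(s-s')]$, on an interval of length $\ln\Lambda-O(1)$. Hence

$$\mathrm{tr}\,\Gamma^{2p}\ge I_p\ln\Lambda-C_p,\qquad I_p=\int_{-\infty}^\infty\frac{d\xi}{2\pi\cosh^{2p}\pi\xi},\qquad \sum_{p\ge1}\frac{I_p}{2p}=\frac18 .$$

For every $P$, we also have

$$\ln{\prod_i}'|1-2q_i|\le-\sum_{p=1}^{P}\frac{\mathrm{tr}(V^TV)^p-1}{2p}.$$

Choosing $P$ large and using (23) proves (24).

We can now prove (8). Fix a small $\eta>0$ and put $w=R^{1/3}L^\eta$. Call a site of $F_+$ interior if it is farther than $w$ from both ends of $F_+$. Let $W_+$ be the set of interior sites with $d_j\ge\eta L$, let $W_-$ be its mirror image, and let $Z$ consist of all other sites. A subscript denotes restriction to a set of sites.

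On the interior sites, the second term of (2) has norm $O(e^{-cL^\eta})$ by (10). The matrices in (4) are contractions of size at most $L$, so $|g-g_B|\le CLe^{-cL^\eta}$ there. This contributes at most $C_\eta$ to the norms below.

On $W_+$ we use (13) with $M=1/\eta$ and relative accuracy $\eta$. The pairs not covered have $|x-y|\sin k_x\le C_\eta$. For these, (23), (10) and the symmetry of $g_B$ give $|g_B|\le C_\eta\sin k_x$. They therefore add at most $C_\eta$ to any row sum, and the same is true for $g_\infty$. The entries of $g_\infty$ are positive, with row sums at most $C\sqrt{\mathcal N}$. Thus

$$\|(\rho-\rho^+)_{W_+}\|\le C\eta\sqrt{\mathcal N}+C_\eta. \tag{25}$$

The two fronts are mutually incoherent. If $x\in W_-$ and $y\in W_+$, then $x<-R-w$ and $y>R-N+w$. By (10) and the particle-hole identity, the block of $K$ joining the sites $j\le x$ to the sites $l\ge y$ has norm $O(e^{-cL^\eta})$.

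Put $\Sigma=2K-1$, and take $x_0$ so far to the left that $K$ is negligible beyond it. Counting dimensions, there is a unit vector $\psi$ supported on $[x_0,x]$ such that $\Sigma\psi$ vanishes on $[x_0,x-1]$. Up to $O(e^{-cL^\eta})$, the unit vector $\Sigma\psi$ is then supported on $[x,y-1]$. Since $\Sigma^2=1$, it is an approximate left null vector of the contraction in (4). Hence $|g(x,y)|\le Ce^{-cL^\eta}$, and the block of $\rho$ joining $W_-$ to $W_+$ has norm at most $C_\eta$.

Because $\rho$ is positive semidefinite, its norm on a union of sets is at most the sum of its norms on those sets. The right half of $Z$ has four parts.

(a) The interior sites with $d_j<\eta L$ are divided into dyadic shells $d\le d_j<2d$, separately at each end. The argument for (25), with $M=2$, bounds the norm on a shell by $Cd^{3/4}R^{-1/4}$, apart from the exponentially small error. The total is at most $C\eta^{3/4}\sqrt{\mathcal N}+C_\eta$.

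(b) The sites within $w$ of the ends of $F_+$, and those beyond $R+w$, hold at most $Cw\sqrt{(L+w)/R}+C$ particles by (10). The norm there is bounded by the trace, and hence by $C(1+\mathcal N^{1/3})L^{2\eta}$.

(c) If $N\ge2R$, the remaining sites hold at most $C$ holes. The matrix $\langle b_yb_x^\dagger\rangle$ on these sites is positive semidefinite with bounded trace, and it differs from $\rho$ only on the diagonal. The norm is therefore at most $C$.

(d) If $N<2R$, the remaining sites are covered by the shells of (24). The row sums in a shell are at most $C_\eta(1+\mathcal N^{1/3})(\Delta d)^\eta$. The product $\Delta d$ grows geometrically from shell to shell and never exceeds $N=L$. The total is at most $C_\eta(1+\mathcal N^{1/3})L^\eta$.

Young's inequality now gives

$$\|\rho_Z\|\le C\eta^{3/4}\sqrt{\mathcal N}+C_\eta L^{6\eta}.$$

By positivity, the block joining $Z$ to $W_+\cup W_-$ is bounded by the geometric mean of the norms of the two diagonal blocks. By the Schur test, the rows of $\rho^\pm$ outside $W_\pm$ have norm at most $C\sqrt{\mathcal N}(\eta+w/L)^{1/4}$, where $w/L=\mathcal N^{-2/3}L^\eta$. Together with (25), these estimates bound the left side of (8) by $C\eta^{1/4}\sqrt{\mathcal N}+C_\eta L^{6\eta}$. Since $\eta$ is arbitrary, (8) is proved.

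The occupations of the NO follow from the substitution $x=R-LX$. After removing the phases $i^{y-x}$, the matrix $\rho^+$ is $C_0\sqrt{\mathcal N}$ times a discretization of

$$\mathcal K_\ell(X,X')=\frac{[X(2-\ell X)\,X'(2-\ell X')]^{1/8}}{|X-X'|^{1/2}},\qquad 0<X,X'<1. \tag{26}$$

The singularity is integrable, so the discretization converges in norm as $L\to\infty$, uniformly for $0\le\ell\le2$. Let $\kappa_0(\ell)>\kappa_1(\ell)\ge\dots$ be the eigenvalues of $\mathcal K_\ell$. If $R\le N^{3-\delta}$ with fixed $0<\delta<2$, then $\mathcal N\ge L^{\delta/2}$, and the last term of (8) is negligible for small $\varepsilon$. Therefore, for each fixed $i$, *uniformly over $1\ll R\le N^{3-\delta}$,*

$$\lambda_{2i},\ \lambda_{2i+1}=\big[C_0\,\kappa_i(\ell)+o(1)\big]\,L^{3/4}R^{-1/4}. \tag{27}$$

The kernel (26) is positive, so its top eigenvalue is simple and has a positive eigenfunction. The two lowest NO thus asymptotically span two lobes of length $L$. Each lobe is this positive envelope times a plane wave of momentum $\pm\pi/2$.

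Equation (27) covers both the formation and the decay of the quasi-condensates. For $1\ll\tau t/\hbar\le N/4$ we have $\ell=2$, and

$$\lambda_0\sim c_1\sqrt{\tau t/\hbar},\qquad 1.43<c_1<1.45 . \tag{28}$$

To obtain the bounds, put $\xi=1-2X$ and $u=\sqrt{1-\xi^2}$. Then $c_1=\sqrt2\,C_0\|\mathcal K\|$, where $\mathcal K=(uu')^{1/4}|\xi-\xi'|^{-1/2}$ is the kernel that also governs the harmonic trap [4]. The classical integrals [15]

$$\int_{-1}^1\frac{u'^{-1/2}\,d\xi'}{|\xi-\xi'|^{1/2}}=\sqrt2\pi,\qquad \int_{-1}^1\frac{u'^{3/2}\,d\xi'}{|\xi-\xi'|^{1/2}}=\frac{3\sqrt2\pi}8(1+u^2)$$

show that $\mathcal K$ maps $\psi=u^{-3/4}(1+7u^2)$ to $\frac{\sqrt2\pi}8u^{1/4}(29+21u^2)$. The Schur test gives $\|\mathcal K\|\le\sup(\mathcal K\psi/\psi)=25\sqrt2\pi/32$. Beta integrals give $\|\mathcal K\|\ge\|\mathcal K\psi\|^2/\langle\psi,\mathcal K\psi\rangle=3.4378\ldots$. The fitted prefactor $1.38$ of Ref. [1] is thus slightly below the asymptotic one.

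Because (8) holds at all times, it also determines the maximal occupation over the whole evolution:

$$\sup_\tau\lambda_0/\sqrt N\ \to\ C_0\max_{0<\ell\le2}\ell^{1/4}\kappa_0(\ell).$$

For $N\ll\tau t/\hbar\le N^{3-\delta}$, which lies outside the Euler limit, we have $\ell\to0$ and

$$\lambda_0\sim c_2\,N^{3/4}(\tau t/\hbar)^{-1/4},\qquad c_2=C_0\left\|\frac{(XX')^{1/8}}{|X-X'|^{1/2}}\right\|. \tag{29}$$

The trial function $X^{3/8}$ bounds this operator norm below by $7\pi/10$. The Schur test with $X^{-1/8}$ bounds it above by $2\max X^{1/4}(\sqrt X+\sqrt{1-X})$. Hence $0.64<c_2<0.75$.

Finally, for $\tau t/\hbar\ge N^3$ we have $\mathcal N\le1$, and (8) gives

$$\lambda_0\le C_\varepsilon N^\varepsilon\qquad\text{for every }\varepsilon>0, \tag{30}$$

uniformly at all such times. Equations (29) and (30) fix the exponent of the lifetime at exactly three. They do not decide whether the residual occupation is bounded or grows slowly, for example logarithmically, with $N$.

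These results bear on the atom laser proposed in Ref. [1]. The emitted mode keeps its length of $N$ sites and acquires no chirp over distances up to $N^{3-\delta}$ sites. In the range of (29), the distance traveled must grow sixteenfold for its occupation to halve. The scale $N^3$ has a simple interpretation. The band has an inflection point at momentum $\pi/2$, so the edge of a front broadens only as $R^{1/3}$, and this width reaches the length of the lobe when $R\sim N^3$.

To summarize, we have proved an operator-norm approximation to the one-particle density matrix of an expanding block of HCB that is uniform in time and in particle number. It establishes the scaling laws observed in Ref. [1] and the front kernel of Ref. [7]. It extends the asymptotically exact description of the quasi-condensates from $\tau\sim N$ to $\tau\sim N^{3-\delta}$, and it shows that they do not survive beyond $\tau\sim N^3$.

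**References**

[1] M. Rigol and A. Muramatsu, Phys. Rev. Lett. **93**, 230404 (2004).

[2] L. Vidmar *et al.*, Phys. Rev. Lett. **115**, 175301 (2015).

[3] A. Lenard, J. Math. Phys. **5**, 930 (1964); **7**, 1268 (1966).

[4] P. J. Forrester, N. E. Frankel, T. M. Garoni, and N. S. Witte, Phys. Rev. A **67**, 043607 (2003).

[5] J. Lancaster and A. Mitra, Phys. Rev. E **81**, 061134 (2010).

[6] L. Vidmar, D. Iyer, and M. Rigol, Phys. Rev. X **7**, 021012 (2017).

[7] A. Takács, S. Scopa, P. Calabrese, L. Vidmar, and J. Dubail, *Quasicondensation and off-diagonal long-range order of hard-core bosons during a free expansion*, arXiv:2401.16860.

[8] A. Borodin, A. Okounkov, and G. Olshanski, J. Amer. Math. Soc. **13**, 481 (2000); V. Eisler and Z. Rácz, Phys. Rev. Lett. **110**, 060602 (2013).

[9] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[10] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Chap. VIII; F. W. J. Olver, Phil. Trans. R. Soc. A **247**, 328 (1954).

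[11] E. Basor, Indiana Univ. Math. J. **28**, 975 (1979); A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).

[12] R. Hunt, B. Muckenhoupt, and R. Wheeden, Trans. Amer. Math. Soc. **176**, 227 (1973).

[13] T. Ehrhardt, Oper. Theory Adv. Appl. **124**, 217 (2001); P. Deift, A. Its, and I. Krasovsky, Ann. of Math. **174**, 1243 (2011), Theorem 1.1. For the application to the XX chain, see A. A. Ovchinnikov, arXiv:math-ph/0509026.

[14] H. J. Landau and H. Widom, J. Math. Anal. Appl. **77**, 469 (1980).

[15] G. Pólya and G. Szegő, J. Reine Angew. Math. **165**, 4 (1931).
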